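# A short proof of the Green–Tao $L^p$ estimate for prime tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Tao proved an $L^p$ bound of the conjecturally correct order, for every $p>2$, for the exponential sum over prime $k$-tuples. Their proof and its later simplifications rest on the Fourier expansion of a Selberg sieve majorant. We give a short proof, uniform in the tuple, that uses no majorant. The new step is that, for any $m$ separated frequencies, discarding one prime for each pair keeps all their translates by fractions of small denominator separated. The classical large sieve argument then applies to all $m$ frequencies at once. The only result about the distribution of primes that we quote is Mertens' product estimate.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$ and $\mathbb T=\mathbb R/\mathbb Z$. The letter $\ell$ always denotes a prime, $p$ denotes an exponent, and $N\ge2$ and $k\ge 1$ are integers.

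Let
$$F(n)=\prod_{j=1}^k(a_jn+b_j),$$
where $a_j,b_j\in\mathbb Z$, $a_j\ne0$, and $a_ib_j\ne a_jb_i$ for $i\neq j$. Let $\omega(\ell)$ be the number of roots of $F$ modulo $\ell$, and assume the non-degeneracy condition $\omega(\ell)<\ell$ for every $\ell$. Then no linear factor vanishes identically modulo $\ell$. Hence $\omega(\ell)\le k$, with equality for all but finitely many $\ell$, and the singular series
$$\mathfrak S_F=\prod_\ell\Big(1-\frac{\omega(\ell)}{\ell}\Big)\Big(1-\frac1\ell\Big)^{-k}$$
converges. Let $X$ be the set of $n\in\{1,\dots,N\}$ for which $F(n)$ is a product of $k$ primes.

**Theorem 1** (Green–Tao [GT, Theorem 1.1]). *For every $2<p<\infty$,*
$$\Big\|\sum_{n\in X}e(n\theta)\Big\|_{L^p(\mathbb T)}\ll_{p,k}\mathfrak S_F\,\frac{N^{1-1/p}}{(\log N)^{k}}.$$
*The implied constant is effectively computable and depends only on $p$ and $k$.*

The statement in [GT] also assumes $|a_j|,|b_j|\le N$. We do not need this assumption.

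### Previous proofs

Restriction estimates for the primes were proved by Bourgain [B] and reproved by Green [G]. To treat tuples, Green and Tao majorize the sifted set by a Selberg sieve weight. They compute and bound its Fourier coefficients, following Ramaré and Ruzsa [RR]. They then run a Tomas–Stein argument, which uses Poisson summation and high moments of a truncated divisor function.

Ramaré [R] found a simpler argument for the primes. He leaves the small primes unsieved, which removes the need for divisor moments. This gives a large sieve inequality at $m$ arbitrary well-spaced points that loses only a factor $\log 2m$.

Bera and Viswanadham [BV] extended his method to general sifted sets and deduced Theorem 1. Theirs is the simplest earlier proof of Theorem 1 that I know. It still needs the Selberg majorant, together with the Ramaré–Ruzsa formula and bound for its Fourier coefficients. It also uses a band-limited majorant of an interval, Poisson summation, duality, the classical large sieve, and a quoted lower bound for the Selberg sum.

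### What is new

The contribution of this paper is the proof, and its new ingredient is Lemma 4. The idea of giving up a number of primes polynomial in $m$, at the cost of a power of $\log 2m$, is Ramaré's. He gives up all primes below a power of $m$. This makes the off-diagonal terms small, and they must then be estimated. We instead choose the discarded primes according to the frequencies, so that **there are no off-diagonal terms**. As a result the majorant, its Fourier expansion, Poisson summation and duality all drop out.

What remains is the textbook proof of the large sieve upper bound. We include it in full as Lemmas 1–3. Combining Montgomery's inequality (Lemma 2) with disjoint rational translates is familiar when the frequencies lie in the major arcs; see Tao [T, §4]. Lemma 4 makes this device work for arbitrary frequencies.

Apart from Parseval's identity and the Cauchy–Schwarz and Markov inequalities, we quote only Mertens' estimate [HW, Theorem 429], in the weak form
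$$\prod_{\ell\le y}\Big(1-\frac1\ell\Big)^{-1}\asymp\log 2y\qquad(y\ge1).\tag{1}$$

## 2. Sifted sets

Put
$$z=N^{1/(16k)},\qquad P=\prod_{\ell\le z}\ell .$$
For each $\ell\le z$, let $\Omega_\ell$ be any set of $\omega(\ell)\le\min(k,\ell-1)$ residue classes modulo $\ell$. Define
$$A=\{1\le n\le N:\ n\bmod\ell\notin\Omega_\ell\text{ for all }\ell\le z\}.$$
For $q\mid P$ put
$$\gamma(q)=\prod_{\ell\mid q}\Big(1-\frac{\omega(\ell)}\ell\Big),\qquad g(q)=\prod_{\ell\mid q}\frac{\omega(\ell)}{\ell-\omega(\ell)},$$
and let $V=\gamma(P)$. Given $f:A\to\mathbb C$, write
$$S(\theta)=\sum_{n\in A}f(n)e(n\theta),\qquad \|f\|_2^2=\sum_{n\in A}|f(n)|^2 .$$

Call a finite family of points of $\mathbb T$ *separated* if any two members with different indices are at distance at least $1/(2N)$. We write $\sum^*_{a\bmod q}$ for a sum over reduced residues. For $q=1$ it has the single term $a=0$.

We shall deduce Theorem 1 from the following estimates, which are of the kind proved in [R] and [BV].

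**Theorem 2.** *If $\theta_1,\dots,\theta_m$ are separated, then*
$$\sum_{i=1}^m|S(\theta_i)|^2\ll_k(\log 2m)^k\,NV\|f\|_2^2.\tag{2}$$
*Consequently, for $2<p<\infty$,*
$$\|S\|_{L^p(\mathbb T)}\ll_{p,k}N^{-1/p}(NV)^{1/2}\|f\|_2.\tag{3}$$

### 2.1. Three classical lemmas

The first is the large sieve inequality, proved by the method of Davenport and Halberstam [DH].

**Lemma 1.** *If $x_1,\dots,x_r$ are separated, then $\sum_j|S(x_j)|^2\le5N\|f\|_2^2$.*

*Proof.* Let $\delta=1/(2N)$. For $1\le n\le N$,
$$w(n):=\int_{-\delta/2}^{\delta/2}e(nt)\,dt=\frac{\sin\pi n\delta}{\pi n}\ge\frac{2\delta}\pi .$$
Put $U(t)=\sum_{n\in A}f(n)w(n)^{-1}e(nt)$. Then $S(x_j)$ is the integral of $U$ over the arc of length $\delta$ centred at $x_j$. These arcs have disjoint interiors, so Cauchy–Schwarz and Parseval give
$$\sum_j|S(x_j)|^2\le\delta\int_{\mathbb T}|U|^2\le\frac{\pi^2}{4\delta}\|f\|_2^2\le5N\|f\|_2^2.\qquad\square$$

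The second is Montgomery's inequality [M].

**Lemma 2.** *For $q\mid P$ and $\theta\in\mathbb T$,*
$$g(q)\,|S(\theta)|^2\le\sum_{a\bmod q}^{*}|S(\theta+a/q)|^2 .$$

*Proof.* We may assume $g(q)\neq0$. For $\ell\mid q$, the function
$$\psi_\ell=1-\frac{\ell}{\omega(\ell)}\mathbf 1_{\Omega_\ell}$$
on $\mathbb Z/\ell\mathbb Z$ has mean $0$ and mean square $\ell/\omega(\ell)-1=1/g(\ell)$. So it is a linear combination of the characters $e(an/\ell)$ with $1\le a<\ell$, and the squared moduli of the coefficients sum to $1/g(\ell)$. Multiplying these expansions and using the Chinese remainder theorem, we get
$$\prod_{\ell\mid q}\psi_\ell(n)=\sum_{a\bmod q}^{*}c_a\,e(an/q),\qquad\sum_{a\bmod q}^{*}|c_a|^2=\frac1{g(q)}.$$
The product equals $1$ for $n\in A$. Hence $S(\theta)=\sum^*_a c_aS(\theta+a/q)$, and Cauchy–Schwarz finishes the proof. $\square$

The third is a standard first-moment bound.

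**Lemma 3.** *For every $M\mid P$,*
$$\sum_{q\mid M,\ q\le N^{1/4}}g(q)\ge\frac1{2\gamma(M)}.$$

*Proof.* With $n=\lfloor z\rfloor$ we have
$$n\log n\ge\log n!\ge\sum_{\ell\le n}\Big\lfloor \frac n\ell\Big\rfloor\log\ell\ge\frac n2\sum_{\ell\le z}\frac{\log\ell}{\ell},$$
so $\sum_{\ell\le z}(\log\ell)/\ell\le2\log z$.

Choose a random divisor $\mathbf q$ of $M$ by including each prime $\ell\mid M$ independently with probability $\omega(\ell)/\ell$. Then $\mathbb P(\mathbf q=q)=\gamma(M)g(q)$ for each $q\mid M$, and
$$\mathbb E\log\mathbf q\le k\sum_{\ell\le z}\frac{\log\ell}\ell\le2k\log z=\tfrac18\log N .$$
By Markov's inequality, $\mathbb P(\mathbf q\le N^{1/4})\ge\frac12$, which is the claim. $\square$

### 2.2. Discarding one prime for each pair

**Lemma 4.** *Let $\theta_1,\dots,\theta_m$ be separated. There is a divisor $D$ of $P$, with at most $\binom m2$ prime factors, such that the whole family*
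$$\theta_i+\frac aq\qquad\big(1\le i\le m,\quad q\mid P/D,\quad q\le N^{1/4},\quad a\bmod q,\quad(a,q)=1\big)$$
*is separated.*

*Proof.* Let $\mathcal F\subset\mathbb T$ be the set of fractions whose reduced denominator divides $P$ and is at most $\sqrt N$. Distinct elements of $\mathcal F$ are at least $1/N$ apart. So at most one element of $\mathcal F$ lies at distance less than $1/(2N)$ from $\theta_i-\theta_j$. Call it $x_{ij}$ if it exists. We have $x_{ii}=0$, while $x_{ij}\ne0$ for $i\ne j$ because the $\theta_i$ are separated.

For each pair $i<j$ for which $x_{ij}$ exists, choose one prime dividing its reduced denominator. Let $D$ be the product of the distinct primes chosen.

Suppose that two members $\theta_i+a/q$ and $\theta_j+a'/q'$ of the family, with $i\le j$, are at distance less than $1/(2N)$. The reduced denominator of $a'/q'-a/q$ divides $P/D$ and is at most $qq'\le\sqrt N$. Therefore
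$$a'/q'-a/q=x_{ij}.$$
This is impossible if $i<j$, because the denominator of $x_{ij}$ then has a prime factor dividing $D$, and $P$ is squarefree. So $i=j$ and $a/q=a'/q'$ in $\mathbb T$. The two members thus have the same index. $\square$

### 2.3. Proof of Theorem 2

Take $D$ from Lemma 4. Applying Lemmas 3, 2 and 1, in that order, gives
$$
\begin{aligned}
\frac{1}{2\gamma(P/D)}\sum_{i=1}^m|S(\theta_i)|^2
&\le\sum_{i=1}^m\ \sum_{\substack{q\mid P/D\\ q\le N^{1/4}}}g(q)\,|S(\theta_i)|^2\\
&\le\sum_{i=1}^m\ \sum_{\substack{q\mid P/D\\ q\le N^{1/4}}}\ \sum_{a\bmod q}^{*}\Big|S\Big(\theta_i+\frac aq\Big)\Big|^2
\ \le\ 5N\|f\|_2^2 .
\end{aligned}
$$
Since $\gamma(P/D)=V/\gamma(D)$, estimate (2) will follow once we show that $1/\gamma(D)\ll_k(\log2m)^k$.

Put $\sigma_\ell=(1-\omega(\ell)/\ell)(1-1/\ell)^{-k}$. Using only $\omega(\ell)\le\min(k,\ell-1)$, we have $\sigma_\ell\ge1/k$ for $\ell\le k$, and $\sigma_\ell\ge(1-k/\ell)(1+k/\ell)$ for $\ell>k$. So the product of the $\sigma_\ell$ over any set of primes satisfies
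$$\prod\sigma_\ell\ \ge\ c_k:=k^{-k}\prod_{\ell>k}\Big(1-\frac{k^2}{\ell^2}\Big)>0.\tag{4}$$
Now $D$ has at most $m^2$ prime factors, and $(1-1/\ell)^{-1}\le1+1/m^2$ for $\ell>m^2$. By (4) and (1),
$$\frac1{\gamma(D)}\le\frac1{c_k}\prod_{\ell\mid D}\Big(1-\frac1\ell\Big)^{-k}\le\frac1{c_k}\Big(1+\frac1{m^2}\Big)^{km^2}\prod_{\ell\le m^2}\Big(1-\frac1\ell\Big)^{-k}\ll_k(\log2m)^k .$$
This proves (2).

To prove (3), fix a real number $t$. The $N$ points $t+j/N$, $0\le j<N$, are separated. Label them $\theta_1,\dots,\theta_N$ so that $|S(\theta_1)|\ge\dots\ge|S(\theta_N)|$. Applying (2) to the first $m$ of them gives
$$|S(\theta_m)|^2\ll_k\frac{(\log2m)^k}{m}\,NV\|f\|_2^2 .$$
Since $p>2$, the series $\sum_{m\ge1}\big((\log2m)^k/m\big)^{p/2}$ converges. Hence
$$\sum_{j=0}^{N-1}|S(t+j/N)|^p\ll_{p,k}\big(NV\|f\|_2^2\big)^{p/2}.\tag{5}$$
Integrating over $0\le t\le1/N$ gives (3). $\square$

## 3. Proof of Theorem 1

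Let $\Omega_\ell$ be the set of roots of $F$ modulo $\ell$. Here $\omega(\ell)\le\min(k,\ell-1)$ for every prime, and $\mathfrak S_F=\prod_\ell\sigma_\ell$. Apply (4) first to all primes and then to the primes $\ell>z$. Together with (1), this gives
$$\mathfrak S_F\ge c_k,\qquad V=\prod_{\ell\le z}\sigma_\ell\Big(1-\frac1\ell\Big)^k\le\frac{\mathfrak S_F}{c_k}\prod_{\ell\le z}\Big(1-\frac1\ell\Big)^k\ll_k\frac{\mathfrak S_F}{(\log N)^k}.\tag{6}$$

Taking $m=1$, $\theta_1=0$ and $f=1$ in (2) gives $|A|\ll_kNV$. So (3), with $f=\mathbf 1_{X\cap A}$, yields
$$\Big\|\sum_{n\in X\cap A}e(n\theta)\Big\|_{L^p(\mathbb T)}\ll_{p,k}N^{1-1/p}\,V\ll_k\mathfrak S_F\frac{N^{1-1/p}}{(\log N)^k}.$$

It remains to treat $X\setminus A$. Suppose that $n\in X$ and $|a_jn+b_j|>z$ for every $j$. Each of these $k$ factors has absolute value at least $2$, and their product has exactly $k$ prime factors counted with multiplicity. So each $|a_jn+b_j|$ is a prime exceeding $z$, and $n\in A$.

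Since $a_j\ne0$, at most $2z+1$ integers $n$ satisfy $|a_jn+b_j|\le z$. Using $\mathfrak S_F\ge c_k$ from (6), we conclude that
$$|X\setminus A|\le k(2z+1)\le3kN^{1/16}\ll_k\frac{N^{1/2}}{(\log N)^k}\ll_k\mathfrak S_F\frac{N^{1-1/p}}{(\log N)^k}.$$
These terms contribute at most $|X\setminus A|$ to the $L^p$ norm. Every constant above is effective and depends only on $p$ and $k$, so Theorem 1 follows. $\square$

**Remark.** We bypass, rather than reprove, the estimates for the Selberg weight itself in [GT, Propositions 4.1 and 4.2]. Their only other use in [GT] is to supply an $\ell^{5/2}$ Fourier bound in the application to progressions of Chen primes. That bound also follows from (5). Indeed, if $|f|\ll1/V$ on $A$, then $\|f\|_2^2\ll_kN/V$, and so $\sum_{j=0}^{N-1}|N^{-1}S(j/N)|^p\ll_{p,k}1$ for every $p>2$.

## References

[B] J. Bourgain, *On $\Lambda(p)$-subsets of squares*, Israel J. Math. 67 (1989), 291–311.

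[BV] T. Bera and G. K. Viswanadham, *Restriction estimates with sifted integers*, arXiv:2512.21640.

[DH] H. Davenport and H. Halberstam, *The values of a trigonometrical polynomial at well spaced points*, Mathematika 13 (1966), 91–96.

[G] B. Green, *Roth's theorem in the primes*, Ann. of Math. 161 (2005), 1609–1636.

[GT] B. Green and T. Tao, *Restriction theory of the Selberg sieve, with applications*, J. Théor. Nombres Bordeaux 18 (2006), 147–182; arXiv:math/0405581.

[HW] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 5th ed., Oxford University Press, 1979.

[M] H. L. Montgomery, *A note on the large sieve*, J. London Math. Soc. 43 (1968), 93–98.

[R] O. Ramaré, *Notes on restriction theory in the primes*, Israel J. Math.; arXiv:2109.10180.

[RR] O. Ramaré and I. Z. Ruzsa, *Additive properties of dense subsets of sifted sequences*, J. Théor. Nombres Bordeaux 13 (2001), 559–581.

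[T] T. Tao, *Every odd number greater than 1 is the sum of at most five primes*, Math. Comp. 83 (2014), 997–1038; arXiv:1201.6656.
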